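\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of the Crossing Tverberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fulek, G\"artner, Kupavskii, Valtr and Wagner showed that a Tverberg partition in $\R^d$, $d\ge2$, can be chosen so that any two parts with at least $d+1$ points have convex hulls with intersecting boundaries. We give a short derivation of this from Tverberg's theorem. The main step is to recombine two simplices around a common point into two other such simplices. It comes down to following one ray: the $(d-1)$-simplices pierced by the ray form a graph of maximum degree at most two, and a path has two ends. The proof keeps the Tverberg point and the sizes of the parts, however large the parts are.
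\end{abstract}

\section{Introduction and Results}

Radon's theorem~\cite{Radon} splits any $d+2$ points of $\R^d$ into two parts with intersecting convex hulls. Its extension to more parts dates from 1966; see~\cite{BS} for a survey of the work that followed.

\begin{theorem}[Tverberg~\cite{Tverberg}]\label{thm:tverberg}
Every finite set $X\subset\R^d$ with $|X|\ge(d+1)(r-1)+1$ has a partition $X_1,\dots,X_r$ such that some point $o$ lies in $\conv X_i$ for all $i$.
\end{theorem}

Such a partition is a \emph{Tverberg partition} with \emph{Tverberg point} $o$. Two convex polytopes \emph{cross} if their boundaries meet. Boundaries and interiors are taken in $\R^d$, so a polytope of lower dimension is its own boundary. A Tverberg partition is \emph{crossing} if the convex hulls of any two parts with at least $d+1$ points cross. A set is in \emph{general position} if no hyperplane contains $d+1$ of its points.

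The interest in crossings goes back to the problem of Aronov et al.~\cite{Aronov} of finding many pairwise crossing segments in a planar point set; see~\cite{PRT,Gehrunger,OS} for later progress. For triangles in place of segments, \'Alvarez-Rebollar et al.~\cite{ACU} found $\lfloor n/6\rfloor$ vertex-disjoint, pairwise crossing ones among any $n$ points in general position. Fulek, G\"artner, Kupavskii, Valtr and Wagner reached the optimal $\lfloor n/3\rfloor$ by proving the following.

\begin{theorem}[Crossing Tverberg theorem {\cite[Theorems 3 and 6]{FGKVW}}]\label{thm:main}
Let $d\ge2$. Every finite set $X\subset\R^d$ with $|X|\ge(d+1)(r-1)+1$ has a crossing Tverberg partition into $r$ parts. If $|X|\le(d+1)r$, it can be chosen so that no part has more than $d+1$ points.
\end{theorem}

The assumption $d\ge2$ is needed, since vertex-disjoint segments on a line never cross. Discarding at most $d$ points and applying the theorem gives the result on triangles in every dimension.

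\begin{corollary}[\cite{FGKVW}]
Any $n$ points in general position in $\R^d$, $d\ge2$, span $\lfloor n/(d+1)\rfloor$ vertex-disjoint, pairwise crossing $d$-simplices.
\end{corollary}

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. Besides Theorem~\ref{thm:tverberg}, we quote only Carath\'eodory's theorem: a point of $\conv A$, where $A\subset\R^d$, lies in the convex hull of at most $d+1$ points of $A$. We prove the following stronger statement, which for parts of size at most $d+1$ is~\cite[Theorem 8]{FGKVW}.

\begin{theorem}\label{thm:strong}
Let $d\ge2$. For every Tverberg partition of a finite set $X\subset\R^d$ with Tverberg point $o$, there is a crossing Tverberg partition of $X$ with the same part sizes and with Tverberg point $o$.
\end{theorem}

Theorem~\ref{thm:main} follows by applying this to a partition from Theorem~\ref{thm:tverberg}. If $|X|\le(d+1)r$, we first use Carath\'eodory's theorem to cut each part down to at most $d+1$ points, keeping $o$ in its hull, and hand the spare points to parts that still have room.

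As in~\cite{FGKVW}, the plan is to get rid of nested pairs by exchanging points between them. Nesting is the only obstacle to crossing.

\begin{observation}\label{obs:nested}
If two convex polytopes $P,Q\subset\R^d$, $d\ge2$, intersect but do not cross, then one lies in the interior of the other.
\end{observation}

\begin{proof}
A boundary point of $P\cap Q$ lies on the boundary of one of the polytopes, say $Q$, and hence in the interior of $P$. The boundary of $Q$ is connected and avoids the boundary of $P$. So it lies in the interior of $P$, and so does its convex hull $Q$.
\end{proof}

The exchange is supplied by the next lemma, which we prove in Section~\ref{sec:ray}.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $V\subset\R^d$ have $2d+2$ points. Call a partition of $V$ into two $(d+1)$-element sets \emph{good} if both convex hulls contain the origin $\zero$. If $V$ has a good partition $\{T,T'\}$, then it has another one.
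\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $o=\zero$, and give each $A\subseteq X$ the weight
\[
w(A)=2^{|X\cap\conv A|}.
\]
Among the partitions with the given part sizes and with Tverberg point $\zero$, choose one of least total weight. Suppose that it has parts $A,B$, each with at least $d+1$ points, whose hulls do not cross. By Observation~\ref{obs:nested}, we may assume that $B$ lies in the interior of $P=\conv A$. In particular, $P$ has at least $d+1$ vertices.

By Carath\'eodory's theorem, adding points if necessary, there are a set $T\subseteq A$ of $d+1$ vertices of $P$ and a set $T'\subseteq B$ of $d+1$ points with $\zero\in\conv T\cap\conv T'$. Let $\{S,S'\}$ be another good partition of $T\cup T'$, and replace $A,B$ by
\[
A'=(A\setminus T)\cup S,\qquad B'=(B\setminus T')\cup S'.
\]
This keeps the sizes and the Tverberg point. Since neither $S$ nor $S'$ equals $T$, each of $A',B'$ is a subset of $P$ that misses a vertex of $P$. Its convex hull then also lies in $P$ and misses that vertex. Therefore
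\[
w(A')+w(B')\le\tfrac12w(A)+\tfrac12w(A)<w(A)+w(B),
\]
contrary to the choice of the partition.
\end{proof}

Lemma~\ref{lem:exchange} carries the difficulty, and its statement is not new. In general position, the number of good partitions is even by a theorem of Hell~\cite{Hell} and by the parity lemma of~\cite{FGKVW}. The lemma can also be obtained by translation from the path-following theorems of Edmonds~\cite{Edmonds} and Burton~\cite{Burton}. Our contribution is the direct proof below, together with the one-step minimization above. Section~\ref{sec:discussion} compares the arguments and says what we have borrowed.

\section{Proof of Lemma~\ref{lem:exchange}}\label{sec:ray}

\subsection{Points in general position}\label{sec:generic}

Assume first that $\zero\notin V$ and that $V\cup\{\zero\}$ is in general position. Fix $v\in T$, put $W=V\setminus\{v\}$, and let $R=\{-tv:t\ge0\}$ be the ray from the origin pointing away from $v$. For $D\subseteq W$ we have
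\begin{equation}\label{eq:ray}
R\text{ meets }\conv D\iff\zero\in\conv(D\cup\{v\}),
\end{equation}
since both sides say that $\zero$ lies on a segment from $v$ to a point of $\conv D$.

Consider a $d$-simplex with vertices in $W$. By general position, $\zero$ lies on none of its facet hyperplanes, and by~\eqref{eq:ray} and general position, $R$ meets no face with fewer than $d$ vertices. So wherever $R$ meets the boundary, it enters or leaves the simplex through a single facet. By convexity it enters at most once and leaves at most once, and it ends up outside. Thus
\begin{equation}\label{eq:facets}
\begin{minipage}{0.8\textwidth}
$R$ meets exactly one facet if the simplex contains $\zero$, and zero or two facets otherwise.
\end{minipage}
\end{equation}

Define a graph $G$ as follows.
\begin{quote}
\emph{The nodes are the $d$-element sets $D\subset W$ such that $R$ meets $\conv D$. Two nodes are adjacent if they are disjoint as sets.}
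\end{quote}
Since $|W|=2d+1$, the neighbours of a node $D$ correspond exactly to the facets of the simplex $\conv(W\setminus D)$ that $R$ meets. By~\eqref{eq:facets}, the degree of $D$ is one if $\zero\in\conv(W\setminus D)$, and zero or two otherwise. Together with~\eqref{eq:ray}, this shows that a $d$-element set $D\subset W$ is a node of degree one if and only if
\[
\{D\cup\{v\},\;W\setminus D\}\quad\text{is a good partition.}
\]
Hence $T\setminus\{v\}$ is a node of degree one. All degrees are at most two, so its component is a path. The other end of this path gives a good partition in which the part containing $v$ is not $T$, as required.

\subsection{Arbitrary points}

The subsets of $V$ are finite in number and have closed convex hulls. So if the points are moved by a small enough amount, a subset whose hull contains $\zero$ after the move had this property before it. It therefore suffices to reach the situation of Section~\ref{sec:generic} by an arbitrarily small move that keeps $\{T,T'\}$ good: a second good partition of the moved points is then good for the original ones.

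First perturb $T$ and $T'$ so that each is affinely independent. Both simplices are still as close to $\zero$ as we wish, so a small translation of each puts $\zero$ in its interior. This survives a final small generic perturbation, which gives general position. The proofs of Lemma~\ref{lem:exchange} and of Theorems~\ref{thm:strong} and~\ref{thm:main} are complete.\qed

\medskip
\noindent\textbf{Example.} In Figure~\ref{fig:example}, $T=\{v,a,b\}$ and $T'=\{p,q,s\}$. The ray meets five segments spanned by $W$, and $G$ is the path with nodes $ab,\ pq,\ sb,\ aq,\ pb$ in this order. Its last node gives the triangles $vpb$ and $aqs$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.36]
\begin{scope}
\draw[thick] (0,6)--(-6,-3)--(6,-4)--cycle;
\draw[thick] (-1,-2)--(2,0)--(-2,1)--cycle;
\draw[dotted,thick] (-2,1)--(6,-4) (-6,-3)--(2,0) (-1,-2)--(6,-4);
\draw[->,dashed] (0,0)--(0,-5.5) node[right]{$R$};
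\end{scope}
\begin{scope}[xshift=16cm]
\draw[thick] (0,6)--(-1,-2)--(6,-4)--cycle;
\draw[thick] (-6,-3)--(2,0)--(-2,1)--cycle;
\end{scope}
\foreach \x in {0,16}{
\begin{scope}[xshift=\x cm]
\fill (0,6) circle (4pt) node[above]{$v$};
\fill (-6,-3) circle (4pt) node[left]{$a$};
\fill (6,-4) circle (4pt) node[right]{$b$};
\fill (-1,-2) circle (4pt) node[below left]{$p$};
\fill (2,0) circle (4pt) node[right]{$q$};
\fill (-2,1) circle (4pt) node[above]{$s$};
\draw[fill=white] (0,0) circle (5pt);
\end{scope}}
\end{tikzpicture}
\caption{The good partitions at the two ends of the path. The white point is the origin.}\label{fig:example}
\end{figure}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier proofs}

Our description and numbering of~\cite{FGKVW} refer to the arXiv version. There, a lifting to $\R^{d+1}$ shows that the simplices containing $\zero$ form a cocycle. Every cocycle is then written as a sum of elementary ones, and the parity of the number of good partitions is followed through the sum term by term. Section~\ref{sec:generic} replaces these three steps by one degree count. The weight $w$ replaces both the lexicographic termination argument and the separate point-by-point treatment of sets with more than $(d+1)r$ points. From~\cite{FGKVW} we keep the strategy of exchanging points within a nested pair, the reduction to general position, and the suggestion to measure a hull by the points of $X$ in it. The node set of $G$ also appears there, in the proof that a cocycle is a coboundary.

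Hell~\cite{Hell} moves the points one at a time and checks, in four cases, that the parity is unchanged whenever a wall is crossed. The standard equivalence~\eqref{eq:ray} is one of his tools.

Finding a second object at the far end of a path is the method of Lemke and Howson~\cite{LH}; see also~\cite{CE,Edmonds,ES}. The closest instance we know is Burton's theorem~\cite{Burton} that a simple polytope of dimension at least two cannot have exactly one pair of vertices with no common facet. For $V$ as in Section~\ref{sec:generic}, the coefficient vectors of the convex combinations of $V$ equal to $\zero$ form a simple polytope, and its pairs of this kind are the good partitions. Our path is in essence one of Burton's, whose intermediate nodes are our edges. His graph lives on pairs of vertices, with two types of nodes and with labelled arcs to show that a walk does not return to its start. With the ray, neither the polytope nor this bookkeeping is needed: a node is a single set, adjacency is disjointness, and the degrees are read off from~\eqref{eq:facets}.

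\subsection{The parity statements}

We did not need the evenness of the number of good partitions in general position, but it comes for free, since they correspond to the ends of the paths of $G$.

The same graph proves the abstract version~\cite[Theorem 12]{FGKVW}. Let $|V|=2k$ with $k\ge2$, and let $\mathcal C$ be a family of $k$-subsets of $V$ such that every $(k+1)$-subset contains an even number of members. Fix $v\in V$ and put $W=V\setminus\{v\}$. Take as nodes the sets $D\subset W$ with $D\cup\{v\}\in\mathcal C$, and join disjoint ones. The members of $\mathcal C$ inside $V\setminus D$ that contain $v$ correspond to the neighbours of $D$, and the only other candidate is $W\setminus D$. So $D$ has odd degree exactly when $W\setminus D\in\mathcal C$. A graph has an even number of nodes of odd degree, and hence $\mathcal C$ has an even number of complementary pairs.

\subsection{Algorithmic aspects}

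In general position, each step along the path only asks for the other facet of a given simplex that $R$ meets. We have no polynomial bound on the length of the path or on the number of exchanges, so our proof does not settle the complexity questions raised in~\cite{FGKVW}.

\begin{thebibliography}{99}

\bibitem{ACU} J.~L. \'Alvarez-Rebollar, J.~Cravioto-Lagos and J.~Urrutia. Crossing families and self crossing Hamiltonian cycles. In \emph{XVI Encuentros de Geometr\'ia Computacional}, 2015.

\bibitem{Aronov} B.~Aronov, P.~Erd\H{o}s, W.~Goddard, D.~J. Kleitman, M.~Klugerman, J.~Pach and L.~J. Schulman. Crossing families. \emph{Combinatorica} 14 (1994), 127--134.

\bibitem{BS} I.~B\'ar\'any and P.~Sober\'on. Tverberg's theorem is 50 years old: a survey. \emph{Bull. Amer. Math. Soc.} 55 (2018), 459--492.

\bibitem{Burton} B.~A. Burton. Complementary vertices and adjacency testing in polytopes. In \emph{COCOON 2012}, Lecture Notes in Comput. Sci. 7434, 507--518. Extended version: arXiv:1202.4045.

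\bibitem{CE} K.~Cameron and J.~Edmonds. Some graphic uses of an even number of odd nodes. \emph{Ann. Inst. Fourier} 49 (1999), 815--827.

\bibitem{Edmonds} J.~Edmonds. Euler complexes. In \emph{Research Trends in Combinatorial Optimization}, Springer, 2009, 65--68.

\bibitem{ES} J.~Edmonds and L.~Sanit\`a. On finding another room-partitioning of the vertices. \emph{Electron. Notes Discrete Math.} 36 (2010), 1257--1264.

\bibitem{FGKVW} R.~Fulek, B.~G\"artner, A.~Kupavskii, P.~Valtr and U.~Wagner. The crossing Tverberg theorem. arXiv:1812.04911. Also in \emph{SoCG 2019}, LIPIcs 129, 38:1--38:13, and \emph{Discrete Comput. Geom.} 72 (2024), 831--848.

\bibitem{Gehrunger} T.~Gehrunger. Linear crossing families via dual levels. arXiv:2609.29449, 2026.

\bibitem{Hell} S.~Hell. On the number of Birch partitions. \emph{Discrete Comput. Geom.} 40 (2008), 586--594. arXiv:math/0612823.

\bibitem{LH} C.~E. Lemke and J.~T. Howson, Jr. Equilibrium points of bimatrix games. \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 413--423.

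\bibitem{OS} J.~Orthaber and P.~Schnider. Larger linear size crossing families. arXiv:2610.38658, 2026.

\bibitem{PRT} J.~Pach, N.~Rubin and G.~Tardos. Planar point sets determine many pairwise crossing segments. \emph{Adv. Math.} 386 (2021), 107779.

\bibitem{Radon} J.~Radon. Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten. \emph{Math. Ann.} 83 (1921), 113--115.

\bibitem{Tverberg} H.~Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41 (1966), 123--128.

\end{thebibliography}

\end{document}
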